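# A second-moment proof of valid and sharp inference for kernel instrumental variable regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lob, Singh and Vijaykumar proved that a bootstrap confidence ball for kernel instrumental variable regression (KIV) is valid and sharp. We give a short, self-contained proof, under weaker hypotheses and with a stronger conclusion. It uses the resolvent identity, variance computations, and the inequalities of Cauchy–Schwarz and Markov. It needs no Gaussian approximation, coupling or exponential inequality.

## 1. Previous work and what is new

KIV was introduced in [12]; the version studied here is the minimax estimator of [5]. Lob, Singh and Vijaykumar [9, Theorem 1] showed that a multiplier-bootstrap ball around it, inflated by the factor $1+1/\log n$, is $O(1/n)$-valid and $(2/\log n,\,O(1/n))$-sharp.

Theirs is the only proof I know. It occupies nine appendices and develops a Bahadur representation, a feasible-bootstrap expansion and bounds on spectral tails. It also imports a Gaussian coupling, a bootstrap coupling and a coverage lemma from Singh and Vijaykumar's work on kernel ridge regression [13]. Later related papers treat other questions: bootstrap balls under covariate shift [6] and estimation rates for KIV [4].

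The proof below rests on two observations.

1. **The two stages of KIV form a single linear equation whose solution operator is a contraction, for every sample.** One resolvent identity then linearizes both the estimator and the bootstrap.
2. **The distributions of the estimator and the bootstrap need not be compared.** Both norms concentrate at the same deterministic number, with relative error much smaller than $1/\log n$. A variance computation shows this.

The general techniques are known. Saddle-point forms of instrumental variable regression appear in [5, 10]. Rescaling a saddle-point problem into a strongly monotone equation is standard in optimization; see [3]. The variance computation is familiar from high-dimensional testing [2]. Concentration is used to justify resampling confidence regions in [1, 8], and a related dichotomy between zero and conservative coverage of credible balls appears in [7].

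What is new is the resulting proof of the theorem of [9], together with three improvements:

- For fixed confidence level, the tolerance $O(1/n)$ becomes $0$ for all large $n$.
- The eigenvalue-decay assumptions are not needed. The strong-instrument assumption is kept.
- Two rate conditions replace the eleven rows of [9, Table 2], and they allow a wider range of parameters.

Sections 3 and 4 contain the whole proof. Section 5 contains two complements that the proof does not use.

## 2. Setting and statement

Let $\mathcal D=(X_i,Z_i,Y_i)_{i\le n}$ be i.i.d. copies of $(X,Z,Y)$, where
$$Y=h_0(X)+\varepsilon,\qquad \mathbb E(\varepsilon\mid Z)=0 .$$
Let $\mathcal H_x,\mathcal H_z$ be separable reproducing kernel Hilbert spaces with measurable feature maps $\psi,\phi$. Write $(u\otimes v)w=\langle v,w\rangle u$, and let $\mathbb E_n$ denote the average over $i\le n$. For $0<\mu\le\lambda\le1$ put
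$$S_z=\mathbb E[\phi(Z)\otimes\phi(Z)],\qquad S=\mathbb E[\phi(Z)\otimes\psi(X)],$$
$$Q=(S_z+\mu)^{-1},\qquad T_\mu=S^*QS,\qquad R=(T_\mu+\lambda)^{-1},\qquad G=RS^*Q .$$

### Assumptions

- **(A1) Boundedness.** $\|\psi\|\le\kappa_x$, $\|\phi\|\le\kappa_z$ and $|\varepsilon|\le\bar\sigma$.
- **(A2) Link.** $S=S_zF$ for a bounded operator $F$. Thus $T:=S^*S_z^{-1}S=F^*S_zF$.
- **(A3) Source.** $h_0=T^\alpha w_0$ for some $\alpha\in[0,1]$ and $w_0\in\mathcal H_x$.
- **(A4) Strong instrument and nondegenerate noise.** $\operatorname{tr}(GS_zG^*)\ge c\lambda^{-\rho}$ for constants $c>0$ and $\rho\in(1,2]$, and $\mathbb E(\varepsilon^2\mid Z)\ge\underline\sigma^2>0$.

### The procedure

These are Algorithms 1 and 2 of [9]. Let $K_{XX},K_{ZZ}$ be the Gram matrices, let $\mathbf Y=(Y_i)_i$, and put $\Psi\gamma=\sum_i\gamma_i\psi(X_i)$. Define
$$K=K_{ZZ}(K_{ZZ}+n\mu)^{-1},\qquad A=(KK_{XX}+n\lambda)^{-1},\qquad \hat h=\Psi AK\mathbf Y,$$
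$$\hat\varepsilon_i=Y_i-\hat h(X_i),\qquad D=K\operatorname{diag}(\hat\varepsilon)+(I-K)\operatorname{diag}(K\hat\varepsilon),\qquad \mathfrak B=\sqrt n\,\Psi ADq .$$
Here $q\sim\mathcal N(0,I-\mathbf 1\mathbf 1^\top/n)$. We realize it as $q_i=g_i-\bar g$, where the $g_i$ are i.i.d. standard normal and independent of $\mathcal D$.

Let $\hat t$ be a conditional $(1-\chi)$-quantile of $\|\mathfrak B\|$:
$$\mathbb P(\|\mathfrak B\|\le\hat t\mid\mathcal D)\ge1-\chi,\qquad \mathbb P(\|\mathfrak B\|\ge\hat t\mid\mathcal D)\ge\chi. \tag{1}$$
Take $n\ge8$ and $\delta=1/\log n<1/2$. The confidence set and its contraction are
$$\hat C=\{h:\sqrt n\,\|h-\hat h\|\le(1+\delta)\hat t\,\},\qquad \hat C^-=(1-2\delta)\hat C+2\delta\hat h .$$
The set $\hat C$ is *$\tau$-valid* if $\mathbb P(h_0\in\hat C)\ge1-\chi-\tau$. It is *$(2\delta,\tau)$-sharp* if $\mathbb P(h_0\in\hat C^-)\le1-\chi+\tau$.

**Theorem A.** *Assume (A1)–(A4). Let $0<\mu\le\lambda\le1$ depend on $n$ in such a way that, for some $\omega>0$,*
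$$n\lambda^{\rho+2\alpha}=O(n^{-\omega}),\qquad \frac{\lambda^{\rho-1}}{n\mu^3}=O(n^{-\omega}). \tag{2}$$
*Then there is a sequence $\pi_n\to0$ such that, for every $\chi\in(0,1)$,*
$$\mathbb P(h_0\notin\hat C)\le\frac{\pi_n}{1-\chi},\qquad \mathbb P(h_0\in\hat C^-)\le\frac{\pi_n}{\chi}. \tag{3}$$
*Hence $\hat C$ is $0$-valid and $(2/\log n,0)$-sharp as soon as $\pi_n\le\chi(1-\chi)$. In particular, it is $O(1/n)$-valid and $(2/\log n,O(1/n))$-sharp.*

Since $\sup_x|h(x)|\le\kappa_x\|h\|$, validity of the uniform band [9, Corollary 1] follows at once. Section 5.1 shows that the $O(1/n)$ can also be taken uniform in $\chi$.

### The hypotheses of [9] imply ours

Condition (A1) is their standing assumption, and (A3) is their Assumption 1. Their Assumption 2 says that $S=S_z^{1/2+\beta}F_0$ with $F_0$ bounded and $\beta\ge1/2$. This gives (A2) with $F=S_z^{\beta-1/2}F_0$.

The trace bound in (A4) is their Assumption 3 with $\rho=\rho_x$, and their Theorem 1 is stated for $\rho_x\in(1,2]$. The noise bound is a hypothesis of their Proposition 2, on which their theorem relies.

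Two rows of their Table 2 read
$$n\ll\lambda^{-(\rho+2\alpha)},\qquad n\gg\mu^{-3}\lambda^{\rho-2}.$$
In their proof of Theorem 1, these symbols mean a polynomial margin in $n$. So the first row is the first half of (2). Because $\rho+2\alpha\le4$, it implies
$$\lambda=O(n^{-1/4}). \tag{4}$$
The second row gives $\lambda^{\rho-1}/(n\mu^3)=O(\lambda)$, and hence the second half of (2). Section 5.2 shows that neither the noise bound nor a margin in the first row can be omitted.

For $\mu=\lambda$, condition (2) can be met exactly when $\alpha+\rho>2$. Table 3 of [9] requires $\alpha+\rho>5/2$.

## 3. Both norms concentrate at the same number

Put
$$L=\sqrt n\,\|\hat h-h_0\|,\qquad U_i=\varepsilon_i\,G\phi(Z_i),\qquad s^2=\mathbb E\|U_1\|^2 .$$
Expectations are over both the data and the multipliers, and $|\xi|_p=(\mathbb E\|\xi\|^p)^{1/p}$. In this section, constants in $\lesssim$ depend only on $\kappa_x,\kappa_z,\bar\sigma,\|F\|$ and $\|w_0\|$.

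**Proposition B.** *Assume (A1)–(A3), $0<\mu\le\lambda\le1$ and $n\mu^2\ge1$. Then*
$$\mathbb E|L-s|+\mathbb E\big|\|\mathfrak B\|-s\big|\ \lesssim\ r_n:=\lambda^{-1/2}+\sqrt n\,\lambda^\alpha+(n\lambda\mu^3)^{-1/2}.$$

### Step 1. One linear equation

Work in $\mathcal H_x\oplus\mathcal H_z$. Write $[h,f]=(\sqrt\lambda\,h,\sqrt\mu\,f)$ and $\Pi[h,f]=h$, so that $\|\Pi\|\le\lambda^{-1/2}$. Define
$$x_i=(\psi(X_i)/\sqrt\lambda,\ 0),\qquad z_i=(0,\ \phi(Z_i)/\sqrt\mu),\qquad N_i=z_i\otimes z_i+z_i\otimes x_i-x_i\otimes z_i .$$
By the reproducing property,
$$N_i[h,f]=\big(h(X_i)+f(Z_i)\big)z_i-f(Z_i)x_i. \tag{5}$$

Let $N=\mathbb EN_1$ and $\hat N=\mathbb E_nN_i$. Since $\langle\theta,N_i\theta\rangle=\langle z_i,\theta\rangle^2\ge0$, the operators $I+N$, $I+\hat N$ and their adjoints are bounded below by $1$. Therefore $J=(I+N)^{-1}$ and $\hat J=(I+\hat N)^{-1}$ exist, and for every sample
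$$\|J\|\le1,\qquad\|\hat J\|\le1,\qquad \hat J-J=\hat J(N-\hat N)J. \tag{6}$$

We compute both inverses. By (5), the equation $(I+N)[h,f]=(u/\sqrt\lambda,\,v/\sqrt\mu)$ reads
$$\lambda h-S^*f=u,\qquad Sh+(S_z+\mu)f=v .$$
Its solution is
$$h=Ru+Gv,\qquad f=Q(v-Sh). \tag{7}$$

Likewise, for $a,b\in\mathbb R^n$, the equation $(I+\hat N)[h,f]=\mathbb E_n[a_ix_i+b_iz_i]$ reads
$$n\lambda h=\sum_i\big(a_i+f(Z_i)\big)\psi(X_i),\qquad n\mu f=\sum_i\big(b_i-h(X_i)-f(Z_i)\big)\phi(Z_i).$$
Let $\mathbf f=(f(Z_i))_i$. The first equation says that $h=\Psi\gamma$ with $n\lambda\gamma=a+\mathbf f$. Evaluating the second at the points $Z_j$ gives $\mathbf f=K(b-K_{XX}\gamma)$. Hence $\gamma=A(a+Kb)$, that is,
$$h=\Psi A(a+Kb),\qquad \mathbf f=K\big(b-(h(X_i))_i\big). \tag{8}$$

Apply (8) first with $a=0$ and $b=\mathbf Y$. It gives
$$\hat\theta:=\hat J\,\mathbb E_n[Y_iz_i]=[\hat h,\hat f],\qquad (\hat f(Z_i))_i=K\hat\varepsilon .$$
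Apply it next with $a_i=q_i\hat f(Z_i)$ and $b_i=q_i(\hat\varepsilon_i-\hat f(Z_i))$. Then $a+Kb=Dq$, and $a_ix_i+b_iz_i=q_i(Y_iz_i-N_i\hat\theta)$ by (5). So
$$\mathfrak B=\sqrt n\,\Pi\hat J\,\mathbb E_n\big[q_i(Y_iz_i-N_i\hat\theta)\big].$$

Finally, put $\theta_0=[h_0,0]$ and $\zeta_i=\varepsilon_iz_i=Y_iz_i-N_i\theta_0$, and write
$$\bar\zeta=\mathbb E_n\zeta_i,\qquad\zeta^q=\mathbb E_n[q_i\zeta_i],\qquad N^q=\mathbb E_n[q_iN_i].$$
The formulas for $\hat\theta$ and $\mathfrak B$ become
$$\hat\theta-\theta_0=\hat J(\bar\zeta-\theta_0),\qquad \mathfrak B=\sqrt n\,\Pi\hat J\big(\zeta^q-N^q(\hat\theta-\theta_0)\big). \tag{9}$$
Note that $\mathbb E\zeta_i=0$, and that $\Pi J\zeta_i=U_i$ by (7).

### Step 2. The bias

By (7), $J\theta_0=[h,-QSh]$ with $h=\lambda Rh_0$. By (A2), $\|QS\|=\|QS_zF\|\le\|F\|$.

Also, $T-T_\mu=\mu F^*S_zQF$ has norm at most $\mu\|F\|^2$. Since $\|R\|\le1/\lambda$ and $\mu\le\lambda$,
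$$\|R(T+\lambda)\|=\|I+R(T-T_\mu)\|\le1+\|F\|^2 .$$
For $t\ge0$ we have $\lambda t^\alpha/(t+\lambda)\le\lambda^\alpha$. So (A3) gives
$$\|h\|=\|R(T+\lambda)\cdot\lambda(T+\lambda)^{-1}T^\alpha w_0\|\lesssim\lambda^\alpha .$$
Using $\mu\le\lambda$ again,
$$\|J\theta_0\|\lesssim\lambda^{\alpha+1/2}. \tag{10}$$

### Step 3. Linearization

Let $\xi_i$ be i.i.d. Hilbert-space vectors, independent of the multipliers, with $\|\xi_i\|\le m$. Then $|\bar\xi-\mathbb E\xi_1|_2\le m/\sqrt n$. Since $\sum_i q_i\xi_i=\sum_i g_i(\xi_i-\bar\xi)$, we also have
$$\big|\mathbb E_n[q_i\xi_i]\big|_2^2=n^{-2}\sum_i\mathbb E\|\xi_i-\bar\xi\|^2\le m^2/n .$$
Apply this to $\zeta_i$ and to $N_i$, which satisfy $\|\zeta_i\|\lesssim\mu^{-1/2}$ and $\|N_i\|_{\rm HS}\lesssim\mu^{-1}$. With $\Delta=\|\hat N-N\|_{\rm HS}$ and $\Delta^q=\|N^q\|_{\rm HS}$, we get
$$|\bar\zeta|_2+|\zeta^q|_2\lesssim\frac1{\sqrt{n\mu}},\qquad |\Delta|_2+|\Delta^q|_2\lesssim\frac1{\mu\sqrt n}\le1. \tag{11}$$

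Let $W=n^{-1/2}\sum_iU_i$ and $W'=n^{-1/2}\sum_ig_iU_i$. Then $\sqrt n\,\Pi J\bar\zeta=W$ and $\sqrt n\,\Pi J\zeta^q=W'-\bar gW$. So (9) yields
$$\begin{aligned}
E_1&:=\sqrt n(\hat h-h_0)-W=\sqrt n\,\Pi\big((\hat J-J)\bar\zeta-\hat J\theta_0\big),\\
E_2&:=\mathfrak B-W'+\bar gW=\sqrt n\,\Pi\big((\hat J-J)\zeta^q-\hat JN^q\hat J(\bar\zeta-\theta_0)\big).
\end{aligned} \tag{12}$$
By (6), $\|\hat J-J\|\le\Delta$ and $\|\hat J\theta_0\|\le(1+\Delta)\|J\theta_0\|$. Hence
$$\|E_1\|+\|E_2\|\le\sqrt{n/\lambda}\,\Big((\Delta+\Delta^q)\big(\|\bar\zeta\|+\|\zeta^q\|\big)+(1+\Delta)(1+\Delta^q)\|J\theta_0\|\Big). \tag{13}$$
Cauchy–Schwarz, (10) and (11) now give
$$\mathbb E\|E_1\|+\mathbb E\|E_2\|\lesssim(n\lambda\mu^3)^{-1/2}+\sqrt n\,\lambda^\alpha. \tag{14}$$

### Step 4. The norms of the linear terms

We have $\|U_i\|=\|\Pi J\zeta_i\|\le M:=\bar\sigma\kappa_z/\sqrt{\lambda\mu}$. Since $n\mu\ge1$, it follows that $M^2/n\lesssim1/\lambda$. In particular,
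$$|\bar gW|_2=s/\sqrt n\le M/\sqrt n\lesssim\lambda^{-1/2}. \tag{15}$$
Because $QS_zQ\preceq Q$, the covariance operator $\Sigma$ of $U_1$ satisfies
$$\Sigma\preceq\bar\sigma^2GS_zG^*\preceq\bar\sigma^2RT_\mu R\preceq(\bar\sigma^2/\lambda)I .$$

Take either $V_i=U_i$ for all $i$, or $V_i=g_iU_i$ for all $i$. In both cases the $V_i$ are i.i.d. and centered, with covariance $\Sigma$ and $\mathbb E\|V_1\|^4\le3M^2s^2$. The sum $V=n^{-1/2}\sum_iV_i$ is $W$ or $W'$, and
$$\|V\|^2-s^2=\frac1n\sum_i\big(\|V_i\|^2-s^2\big)+\frac2n\sum_{i<j}\langle V_i,V_j\rangle. \tag{16}$$
All the summands are centered and pairwise uncorrelated, and $\mathbb E\langle V_1,V_2\rangle^2=\operatorname{tr}\Sigma^2\le\|\Sigma\|s^2$. Therefore
$$\mathbb E\big(\|V\|^2-s^2\big)^2\le\big(3M^2/n+2\|\Sigma\|\big)s^2\lesssim s^2/\lambda .$$
Now $s\,\big|\|V\|-s\big|\le\big|\|V\|^2-s^2\big|$, and $V=0$ almost surely if $s=0$. We conclude that
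$$\big|\|W\|-s\big|_2+\big|\|W'\|-s\big|_2\lesssim\lambda^{-1/2}. \tag{17}$$

Proposition B follows from (14), (15), (17) and the triangle inequality. ∎

## 4. Proof of Theorem A

Since $\mu\le\lambda\le\lambda^{\rho-1}$, the second half of (2) gives $n\mu^2\to\infty$. So Proposition B applies for large $n$. By (A4),
$$s^2\ge\underline\sigma^2\operatorname{tr}(GS_zG^*)\ge c\,\underline\sigma^2\lambda^{-\rho}.$$
Thus, by (2), (4) and $\rho>1$, there is $\omega'>0$ with
$$\frac{r_n}{s}=O\Big(\lambda^{(\rho-1)/2}+(n\lambda^{\rho+2\alpha})^{1/2}+\Big(\frac{\lambda^{\rho-1}}{n\mu^3}\Big)^{1/2}\Big)=O(n^{-\omega'}). \tag{18}$$

Put $s_\pm=(1\pm\delta/4)s$ and
$$\pi_n=\mathbb P\big(L\notin[s_-,s_+]\big)+\mathbb P\big(\|\mathfrak B\|\notin[s_-,s_+]\big).$$
Proposition B and Markov's inequality give $\pi_n=O(n^{-\omega'}\log n)\to0$.

By (1), $\mathbb P(\|\mathfrak B\|<s_-\mid\mathcal D)\ge1-\chi$ on the event $\{\hat t<s_-\}$. Similarly, $\mathbb P(\|\mathfrak B\|>s_+\mid\mathcal D)\ge\chi$ on $\{\hat t>s_+\}$. Taking expectations,
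$$\mathbb P(\hat t<s_-)\le\frac{\mathbb P(\|\mathfrak B\|<s_-)}{1-\chi},\qquad \mathbb P(\hat t>s_+)\le\frac{\mathbb P(\|\mathfrak B\|>s_+)}{\chi}.$$

Finally, $s_+\le(1+\delta)s_-$ and $(1-2\delta)(1+\delta)s_+\le(1-\delta)s_+<s_-$. Hence
$$\{h_0\notin\hat C\}\subset\{L>s_+\}\cup\{\hat t<s_-\},\qquad \{h_0\in\hat C^-\}\subset\{L<s_-\}\cup\{\hat t>s_+\}.$$
A union bound gives (3). When $\pi_n\le\chi(1-\chi)$, the two bounds in (3) are at most $\chi$ and $1-\chi$ respectively. This is validity and sharpness with $\tau=0$. ∎

**Interpretation.** By (3), the coverage of $\hat C$ tends to $1$ and that of $\hat C^-$ tends to $0$, at every fixed nominal level. Sharpness in the sense of [9] therefore means that the radius is correct up to a factor $1+O(1/\log n)$. It does not mean that the coverage is close to $1-\chi$. We make no claim about the uninflated ball, and we do not reprove the intermediate coupling theorems of [9].

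## 5. Complements

### 5.1 Uniformity in the confidence level

**Proposition C.** *Under the hypotheses of Theorem A, $\pi_n=O(n^{-k})$ for every $k$. Moreover, $\hat C$ is $2\pi_n$-valid and $(2/\log n,\,2\pi_n)$-sharp for every $\chi\in(0,1)$.*

*Proof.* We repeat Steps 3 and 4 in $L^p$, for a fixed $p\ge4$ and large $n$. Constants may now also depend on $p$, $c$ and $\underline\sigma$.

We use the Burkholder–Rosenthal inequality [11, Theorem 4.1]. For martingale differences $d_1,\dots,d_n$ in a separable Hilbert space, with $\sigma_j^2=\mathbb E(\|d_j\|^2\mid\mathcal F_{j-1})$, it states that
$$\Big|\sum_jd_j\Big|_p\le C_p\Big(\Big|\big(\textstyle\sum_j\sigma_j^2\big)^{1/2}\Big|_p+\big|\max_j\|d_j\|\big|_p\Big).$$
By Minkowski's inequality, this implies
$$\Big|\sum_jd_j\Big|_p\lesssim\sqrt n\,\max_j|\sigma_j|_p+n^{1/p}\max_j|d_j|_p. \tag{19}$$

For centered i.i.d. terms, the right side is $\lesssim\sqrt n\,|d_1|_p$. Since $\mathbb E_n[q_i\xi_i]=\mathbb E_n[g_i\xi_i]-\bar g\bar\xi$, the bounds (11) therefore hold in $L^{2p}$. By (13), the bound (14) holds in $L^p$.

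For Step 4, put $\ell=\lambda^{-1/2}$. Then $\ell\lesssim s$, and $|V_1|_{2p}\lesssim M\lesssim n^{1/4}\ell$ because $n\mu^2\ge1$. By (19), the partial sums $P_j=V_1+\dots+V_j$ satisfy $|P_j|_p\lesssim\sqrt n\,s$. In particular, (15) holds in $L^p$.

The martingale differences $d_j=\langle P_{j-1},V_j\rangle$ satisfy
$$\sigma_j\lesssim\ell\,\|P_{j-1}\|,\qquad |d_j|_p\lesssim n^{1/4}\ell\,|P_{j-1}|_p .$$
So by (19), the second term in (16) has $L^p$ norm $\lesssim s\ell$. The first has $L^p$ norm $\lesssim n^{-1/2}|V_1|_{2p}^2\lesssim\ell^2\lesssim s\ell$. Dividing by $s$ gives (17) in $L^p$.

Thus $|L-s|_p+\big|\|\mathfrak B\|-s\big|_p\lesssim r_n$. Markov's inequality and (18) give $\pi_n=O\big((n^{-\omega'}\log n)^p\big)$, and $p$ is arbitrary.

For the last claim, observe that for every $x\in(0,1)$,
$$\min(1,\pi_n/x)\le1-x+2\pi_n .$$
This is immediate if $x\ge1/2$ or $x\le2\pi_n$, and otherwise $\pi_n/x<1/2<1-x$. Apply it to (3) with $x=1-\chi$ and with $x=\chi$. ∎

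### 5.2 The noise bound and a margin are needed

Take $X=Z$ with equal kernels, $\mu=\lambda/2$, $\alpha=1$ and $h_0\ne0$. Let $S_z$ have eigenvalues $\nu_j\asymp j^{-1/(\rho-1)}$ with $3/2<\rho<2$. Then
$$\operatorname{tr}(GS_zG^*)\asymp\sum_j\frac{\nu_j^3}{(\nu_j+\lambda)^4}\asymp\lambda^{-\rho}.$$
The bias $B_n=\sqrt n\,\Pi J\theta_0=\sqrt n\,\lambda Rh_0$ has norm $\asymp\sqrt n\,\lambda$, by Step 2 and the boundedness of $R^{-1}$.

Suppose $n\lambda^3\to\infty$. Then (6), (10)–(12) and (15) give
$$\sqrt n(\hat h-h_0)=W-B_n+O_P(\lambda^{-1/2}),\qquad \mathfrak B=W'+O_P(\lambda^{-1/2}).$$
Also $\mathbb E\langle W,B_n\rangle^2\lesssim\|B_n\|^2/\lambda$. So (17) and the quantile argument of Section 4 yield
$$L=\big(s^2+\|B_n\|^2\big)^{1/2}+O_P(\lambda^{-1/2}),\qquad \hat t=s+O_P(\lambda^{-1/2}).$$
The coverage of $\hat C$ then tends to zero in each of two cases.

- If $\varepsilon\equiv0$, then $s=0$ and $\sqrt\lambda\,\|B_n\|\to\infty$.
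- If (A4) holds but $n\lambda^{\rho+2}=(\log n)^{-1/2}$, then $L/\hat t-1$ has exact order $(\log n)^{-1/2}$ in probability, which exceeds $\delta$.

So the theorem of [9] needs a lower bound on the noise, and its "$\ll$" cannot be read as a bare $o(\cdot)$.
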